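\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\def\Ass{\operatorname{Ass}}
\def\depth{\operatorname{depth}}
\def\pd{\operatorname{pd}}
\def\astab{\operatorname{astab}}
\def\dstab{\operatorname{dstab}}
\def\NN{{\mathbb N}}
\def\dd{{\mathbf d}}
\def\ee{{\mathbf e}}
\def\uu{{\mathbf u}}
\def\ww{{\mathbf w}}
\def\one{{\mathbf 1}}
\def\mm{{\mathfrak m}}
\def\G{{\Gamma}}
\def\D{{\Delta}}

\begin{document}

\title[Powers of cover ideals]{Depth and associated primes of powers\\ of cover ideals of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, from the chromatic number on, the depth function of the cover ideal of a graph can be any convergent function. In particular, the maximal ideal can enter and leave the associated primes of the powers in any eventually constant pattern. The construction also disproves the conjecture of Francisco, Ha and Van Tuyl on critical graphs for every chromatic number at least 14, and it yields cover ideals with exponentially large indices of stability.
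\end{abstract}

\maketitle

\section*{Introduction}

Let $Q$ be a homogeneous ideal in a polynomial ring $R$ over a field. By theorems of Brodmann \cite{Br}, \cite{Br2}, the set $\Ass(Q^t)$ of associated primes of $R/Q^t$ and the number $\depth R/Q^t$ do not depend on $t$ for large $t$. Herzog and Hibi \cite{HH} conjectured that the depth function is subject to no other condition. Ha, Nguyen, Trung and Trung \cite{HNTT} proved this with monomial ideals that are not squarefree. One would like to know what remains of this freedom for ideals that come from graphs.

A graph $\G$ on a vertex set $V$ defines two ideals in $R=k[x_v\mid v\in V]$, which are Alexander dual to each other. The {\em edge ideal} is generated by the products $x_ux_v$ over the edges $\{u,v\}$. The {\em cover ideal} $J=J(\G)$ is the intersection of the primes $(x_u,x_v)$ over the edges. Cover ideals are exactly the unmixed squarefree monomial ideals of height two.

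For edge ideals the picture is complete. Martinez-Bernal, Morey and Villarreal \cite{MMV} proved that an associated prime of one power is associated to all higher powers. Lam and Trung \cite{LT} determined these primes by means of ear decompositions. Recently, Wang and Lu \cite{WL} found a formula for the depth of every power and deduced that the depth function is non-increasing.

Cover ideals were expected to behave in the same way. Francisco, Ha and Van Tuyl \cite{FHV2} related the associated primes of $J^t$ to critically chromatic graphs and proved their persistence for perfect graphs. In \cite{FHV1} they conjectured that every critically $s$-chromatic graph becomes critically $(s+1)$-chromatic after replicating suitable vertices, which would imply persistence for all graphs. Moreover, the depth of the symbolic powers of $J$ is always non-increasing \cite{HKTT}. However, Kaiser, Stehlik and Skrekovski \cite{KSS} found counterexamples to the conjecture for $s=4$, one of which has $\depth R/J^3=0<\depth R/J^4$. Further graphs with this behavior were given by Ha and Sun \cite{HS}. These examples leave open whether the failure is confined to low powers, and which depth functions cover ideals can have.

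Our main result says that there is no restriction at all from the chromatic number $\chi(\G)$ on. \medskip

\noindent{\bf Theorem \ref{main}.}
Let $f:\NN\to\NN$ be a convergent function. For every sufficiently large $c$ there is a connected graph $\G$ with $\chi(\G)=c$ such that, over every field,
$$\depth R/J(\G)^{c+i}=f(i)\quad\text{for all } i\ge 0.$$

The starting point cannot be lowered by more than one, because $\depth R/J^t>0$ whenever $t\le\chi(\G)-2$. \medskip

\noindent{\bf Example.} There is a graph $\G$ for which the numbers $\depth R/J^t$, $t\ge\chi(\G)$, are
$$0,\ 5,\ 0,\ 0,\ 100,\ 0,\ 2,\ 2,\ 2,\ \dots$$
The maximal homogeneous ideal $\mm$ is an associated prime exactly at the four zeros.
\medskip

More generally, any finite or cofinite set can serve as the set of zeros (Corollary \ref{ass}). If one allows an additive constant, the starting point can be chosen independently of $f$: every convergent function agrees for $t\ge13$, up to a constant, with the depth function of a cover ideal (Theorem \ref{constant}).

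The construction has a consequence in graph theory. For every $s\ge14$ we obtain a critically $s$-chromatic graph from which no replication of vertices, even repeated, produces another critical graph (Theorem \ref{critical}). To our knowledge, the earlier counterexamples to the conjecture of \cite{FHV1} all have chromatic number 4.

Finally, let $\astab(J)$ and $\dstab(J)$ be the least exponents from which $\Ass(J^t)$ and $\depth R/J^t$ are constant. For an edge ideal, the first index is less than the number of vertices \cite{CMS}. We show that for cover ideals both indices can grow exponentially with the number of vertices (Theorem \ref{stab}).

The proofs use the correspondence of \cite{FHV2} between socle monomials of $R/J^t$ and weighted graphs that just fail to be $t$-colorable. We build graphs from pieces, called branches, in which saving one color in one place costs up to $\sigma$ colors in another. Three branches attached to a prism give a socle that survives until $t$ is about $2\sigma$ and then disappears. Three more branches make it return at the next power. A gluing operation that adds depth functions completes the proof. The idea of adding depth functions by identifying variables in a product of ideals comes from \cite{HNTT}. The idea of a gap of fixed width that closes at a prescribed power was suggested by the very ample polytopes of Lason and Michalek \cite{LM}.

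Section 1 translates the socle into colorings and introduces the gluing. Section 2 studies branches. Section 3 constructs the two basic families of graphs, and Section 4 deduces the main theorem and its applications. The indices of stability are treated in Section 5.

All graphs are finite and simple, $k$ is an arbitrary field, and $0\in\NN$. We refer to \cite{We} for Hall's marriage theorem and K\"onig's edge coloring theorem.

\section{Socle of powers of cover ideals}

In this section $\G$ is a graph with $n$ vertices and at least one edge, and $J=J(\G)$. We first explain how to recognize depth 0 and depth 1 from colorings. Then we show how to add depths.

A {\em weighting} of $\G$ is a vector $\dd=(d_v)\in\NN^V$. We write $\dd(S)=\sum_{v\in S}d_v$ for $S\subseteq V$. The unit vectors are denoted by $\ee_v$, and their sum by $\one$.

\begin{Definition}
A {\em $t$-coloring} of $\dd$ assigns to every vertex $v$ a set of $d_v$ colors from $\{1,\dots,t\}$ so that adjacent vertices receive disjoint sets. We call $\dd$ {\em $t$-critical} if all $d_v$ are positive, $\dd$ is not $t$-colorable, and $\dd-\ee_v$ is $t$-colorable for every $v$.
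\end{Definition}

If $\G$ has a $t$-critical weighting, then $\G$ is connected and $\chi(\G)\le t+1$. The next lemma is a form of the criterion of \cite{FHV2}.

\begin{Lemma}\label{socle}
Let $\dd\le t\one$ be a weighting. Then $x^{t\one-\dd}\in J^t$ if and only if $\dd$ is $t$-colorable. The monomials of $(J^t:\mm)\setminus J^t$ are the monomials $x^{t\one-\dd}$ with $\dd$ $t$-critical.
\end{Lemma}

\begin{proof}
The ideal $J$ is generated by the monomials $\prod_{v\notin S}x_v$, where $S$ is an independent set. A product of $t$ such monomials divides $x^{t\one-\dd}$ if and only if every $v$ lies in at least $d_v$ of the $t$ independent sets. This proves the first statement.

The generators of $J^t$ have exponents at most $t$, so a monomial of $(J^t:\mm)\setminus J^t$ has exponents at most $t-1$. A $t$-critical weighting has entries at most $t$ because $n\ge2$. Hence the second statement follows from the first.
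\end{proof}

Fix a vertex $o$ of $\G$, called the {\em root}. Consider the multidegrees of the basis elements of the last module in the minimal multigraded free resolution of $J^t$. Let $\lambda_t(\G)$ be the least of their $o$-coordinates.

\begin{Lemma}\label{01}
{\rm (i)} If $\G$ has a $t$-critical weighting $\dd$, then $\depth R/J^t=0$ and $\lambda_t(\G)\le t+1-d_o$.

{\rm (ii)} Assume that $\G$ has no $t$-critical weighting. If, for some $v\ne o$, the graph $\G-v$ has an edge and a $t$-critical weighting $\dd$, then $\depth R/J^t=1$ and $\lambda_t(\G)\le t+1-d_o$.
\end{Lemma}

\begin{proof}
(i) By the Koszul complex, the socle monomial $x^{t\one-\dd}$ gives a nonzero element of $\operatorname{Tor}_{n-1}(J^t,k)$ of multidegree $(t+1)\one-\dd$.

(ii) By Lemma \ref{socle}, $\pd J^t\le n-2$. Setting $x_v=1$ in the minimal resolution of $J^t$ gives a multigraded free resolution of $J(\G-v)^t$, which contains the minimal one as a direct summand. By the proof of (i), its module in homological degree $n-2$ has a basis element with $o$-coordinate $t+1-d_o$. Both assertions follow.
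\end{proof}

\begin{Definition}
Let $\G_1,\dots,\G_m$ be graphs that have only their root $o$ in common, and let $N_j$ be the set of neighbors of $o$ in $\G_j$. Their {\em amalgam} is obtained from their union by adding all edges between $N_i$ and $N_j$ for $i\ne j$.
\end{Definition}

\begin{Proposition}\label{sum}
Let $\G$ be the amalgam of $\G_1,\dots,\G_m$, and let $J_j\subset R_j$ be the cover ideal of $\G_j$. If $\sum_j\lambda_t(\G_j)\le t$, then
$$\depth R/J^t=\sum_{j=1}^m\depth R_j/J_j^t.$$
\end{Proposition}

\begin{proof}
The ring $R$ is the tensor product of the rings $R_j$ over $k[x_o]$. All $R_j$ and all monomial ideals of $R_j$ are free over $k[x_o]$. Therefore, the tensor product over $k[x_o]$ of the minimal resolutions of the ideals $J_j^t$ is the minimal resolution of $Q=J_1^t\cdots J_m^t\subset R$. It has length $\sum_j\pd J_j^t$. By the assumption, its last module has a basis element of multidegree at most $t\one$.

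We claim that $Q$ and $J^t$ contain the same monomials $x^\uu$ with $\uu\le t\one$. Give each $v\ne o$ the weight $t-u_v$. By Lemma \ref{socle}, $x^\uu\in Q$ if and only if the graphs $\G_j-o$ have $t$-colorings that use $\ell_j$ colors on $N_j$, with $\sum_j\ell_j\le u_o$. Since $u_o\le t$, we can then permute the colors in each $\G_j-o$ so that the sets $N_j$ use pairwise disjoint sets of colors. Thus the condition says that $t\one-\uu$ is a $t$-colorable weighting of $\G$. This proves the claim.

The Betti numbers of a monomial ideal in multidegree $\uu$ depend only on its monomials dividing $x^\uu$. Hence $Q$ and $J^t$ have the same Betti numbers in multidegrees at most $t\one$, and $J^t$ has no others. So $\pd J^t=\sum_j\pd J_j^t$. If $\G_j$ has $n_j$ vertices, then $n-1=\sum_j(n_j-1)$, and the Auslander--Buchsbaum formula gives the assertion.
\end{proof}

\section{Crowns and branches}

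The aim of this section is to construct graphs whose colorability, for all weightings, is governed by a few inequalities.

\begin{Definition}
The {\em crown} of order $\sigma\ge1$ consists of an independent set $\{p_0,\dots,p_\sigma\}$, called its {\em port}, and a clique $\{q_0,\dots,q_\sigma\}$, where $p_i$ is adjacent to $q_j$ if and only if $i\ne j$.

The {\em branch} of order $\sigma$ consists of a crown of order $\sigma$ with port $A$, a crown of order 1 with port $B$, and all edges between the two crowns. The {\em load} of a coloring of a branch is the pair $(\alpha,\beta)$ of the numbers of colors used on $A$ and on $B$.
\end{Definition}

The colors on $A$ differ from those on $B$, so the load of a $t$-coloring satisfies $\alpha+\beta\le t$.

\begin{Lemma}\label{crown}
Let $\dd$ be a weighting of a crown. Put
$$b=\sum_j d_{q_j},\qquad \mu_0=\max_j\,(d_{p_j}-d_{q_j})_+,\qquad \varphi(\mu)=\mu+\sum_j(d_{p_j}-\mu)_+,$$
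where $z_+=\max\{z,0\}$. Then $\dd$ is $\kappa$-colorable if and only if $\kappa\ge b+\mu_0$. In this case, the least number of colors on the port in a $\kappa$-coloring is
$$g(\kappa)=\min\{\varphi(\mu)\mid \mu_0\le\mu\le\kappa-b\}.$$
\end{Lemma}

\begin{proof}
In a $\kappa$-coloring, let $\mu$ be the number of colors that occur on the port but not on the clique. Then $\mu\le\kappa-b$. Every other color of $p_j$ occurs on $q_j$, and hence on no other vertex of the port. So $d_{p_j}-\mu\le d_{q_j}$, and the port has at least $\varphi(\mu)$ colors.

Conversely, let $\mu_0\le\mu\le\kappa-b$. Color the clique and reserve $\mu$ further colors. Give $p_j$ as many reserved colors as possible and take its remaining colors from $q_j$. Then the port has at most $\varphi(\mu)$ colors.
\end{proof}

Let $h$ be an integer-valued function defined on all integers from some point on. We call $h$ {\em $\sigma$-convex} if the differences $h(z)-h(z+1)$ lie between $0$ and $\sigma$ and are non-increasing in $z$.

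\begin{Lemma}\label{convex}
Fix a $t$-colorable weighting of a branch of order $\sigma$. Let $h(\beta)$ be the least number of colors on $A$ in a $t$-coloring with at most $\beta$ colors on $B$, whenever such a coloring exists. Then $h$ is $\sigma$-convex.
\end{Lemma}

\begin{proof}
In Lemma \ref{crown} we have $\varphi(\mu)-\varphi(\mu+1)=|\{j\mid d_{p_j}>\mu\}|-1$. Hence the functions $g$ and $g'$ of the two crowns are $\sigma$-convex and 1-convex, respectively. In particular, there are integers $\kappa_0,\beta_0,\gamma$ such that $g'$ is defined for $\kappa\ge\kappa_0$ and $g'(\kappa)=\max\{\beta_0,\gamma-\kappa\}$. For $\beta\ge\beta_0$, the second crown therefore needs $\max\{\kappa_0,\gamma-\beta\}$ colors in order to have at most $\beta$ colors on $B$. The remaining colors are available for the first crown. So
$$h(\beta)=g\big(\min\{t-\kappa_0,\ t-\gamma+\beta\}\big)$$
whenever $\beta\ge\beta_0$ and the right side is defined. This function is $\sigma$-convex.
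\end{proof}

The next lemma shows that the extreme difference $\sigma$ is attained by a weighting in which every vertex matters. Loads are compared componentwise.

\begin{Lemma}\label{tight}
Let $\alpha\ge1$ and $t\ge\alpha+\sigma+3$. The branch of order $\sigma$ has a positive weighting $\dd$ with the following properties.

{\rm (i)} The minimal loads of the $t$-colorings of $\dd$ are $(\alpha,2)$ and $(\alpha+\sigma,1)$.

{\rm (ii)} Every $\dd-\ee_v$ has a $t$-coloring of load at most $(\alpha+\sigma-1,1)$.
\end{Lemma}

\begin{proof}
Give weight $\alpha$ to the vertices of $A$, weight $t-\alpha-\sigma-2$ to the vertex $q_0$ of the first crown, and weight 1 to all other vertices. The two cliques have total weight $t-\alpha$. Hence the parameters $\mu,\mu'$ of Lemma \ref{crown} for the two crowns are subject to
$$\mu\ge\alpha-1,\qquad\mu'\ge0,\qquad\mu+\mu'\le\alpha.$$
The pairs $(\alpha,0)$, $(\alpha-1,1)$ and $(\alpha-1,0)$ give the loads $(\alpha,2)$, $(\alpha+\sigma,1)$ and $(\alpha+\sigma,2)$. This proves (i).

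If $v$ lies in one of the cliques, then $(\mu,\mu')=(\alpha,1)$ is allowed for $\dd-\ee_v$ and gives the load $(\alpha,1)$. If $v\in B$, the pair $(\alpha,0)$ gives the load $(\alpha,1)$. If $v\in A$, the pair $(\alpha-1,1)$ gives the load $(\alpha+\sigma-1,1)$.
\end{proof}

All our proofs that a socle vanishes rest on the following inequality.

\begin{Lemma}\label{three}
Let $h_i$ be $\sigma_i$-convex for $i=1,2,3$, and let $t,b$ be integers. For an integer vector $\uu=(u_1,u_2,u_3)$ consider the system
$$S(\uu):\qquad \sum_i\beta_i\le b,\qquad\sum_i h_i(\beta_i)\le t,\qquad h_i(\beta_i)\le u_i\quad(i=1,2,3).$$
If $S(\uu)$ has no solution and each $S(\uu+\ee_i)$ has a solution, then
$$u_1+u_2+u_3\le t+\sigma_1+\sigma_2-3.$$
\end{Lemma}

\begin{proof}
Let $m_j$ be the least integer with $h_j(m_j)\le u_j$. It exists because $S(\uu+\ee_i)$ is solvable for $i\ne j$. A solution of $S(\uu+\ee_j)$ must satisfy $h_j(\beta_j)=u_j+1$, so $\beta_j<m_j$. Thus
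$$\delta_j:=h_j(m_j-1)-h_j(m_j)$$
is defined, and $1\le\delta_j\le\sigma_j$. By convexity, $h_j$ is strictly decreasing up to $m_j$. Therefore, $\beta_j=m_j-1$ and $h_j(m_j-1)=u_j+1$.

Choose $i$ with $\delta_i$ maximal, and let $(\beta_1,\beta_2,\beta_3)$ solve $S(\uu+\ee_i)$. Suppose that $\beta_j>m_j$ for some $j\ne i$. Increase $\beta_i$ by one and decrease $\beta_j$ by one. Then $h_i$ drops by $\delta_i$, while $h_j$ rises by at most $\delta_j\le\delta_i$ and stays at most $u_j$. This gives a solution of $S(\uu)$, a contradiction. So $\beta_j=m_j$ for $j\ne i$, and
$$t\ge\sum_jh_j(\beta_j)=\sum_j(u_j+1)-\sum_{j\ne i}\delta_j.$$
By the choice of $i$, the last sum is at most $\delta_1+\delta_2\le\sigma_1+\sigma_2$.
\end{proof}

We now connect several branches. To {\em join} disjoint sets of vertices means to add all edges between any two of these sets.

\begin{Definition}
Let $H$ be a graph with distinguished vertices $a_1,\dots,a_r$. Let $X_i$ be a branch of order $\sigma_i$ with ports $A_i,B_i$ for $i=1,\dots,r$, and let $U$ be a nonempty clique, all on disjoint vertex sets. Replace each $a_i$ by the independent set $A_i$, so that every edge of $H$ is replaced by all edges between the corresponding sets. Keep the edges of the $X_i$ and of $U$, and join $B_1,\dots,B_r,U$. We denote the resulting graph by $\G(H,U)$.
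\end{Definition}

\begin{Lemma}\label{Hall}
Let $C_1,\dots,C_r$ be disjoint subsets of $\{1,\dots,t\}$. Let $\ell_i\in\NN$ satisfy $\sum_i\ell_i\le t$ and $\ell_i+|C_i|\le t$. Then there are disjoint subsets $D_i$ of $\{1,\dots,t\}$ with $|D_i|=\ell_i$ and $D_i\cap C_i=\emptyset$.
\end{Lemma}

\begin{proof}
Apply Hall's theorem to the family containing $\ell_i$ copies of the complement of $C_i$. Two complements with different indices cover $\{1,\dots,t\}$, so the assumptions give Hall's condition.
\end{proof}

\begin{Lemma}\label{glue}
Let $\dd$ be a weighting of $\G(H,U)$. If $\dd$ is $t$-colorable, then the branches have $t$-colorings with loads $(\alpha_i,\beta_i)$ such that

{\rm (i)} $\dd(U)+\sum_i\beta_i\le t$,

{\rm (ii)} $H$ is $t$-colorable with the weights $\alpha_i$ at $a_i$ and $d_v$ elsewhere.

\noindent The converse holds if $\{a_1,\dots,a_r\}$ is a clique of $H$, or if $\sum_j\beta_j\le t-\alpha_i$ for all $i$.
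\end{Lemma}

\begin{proof}
For the first statement, give $a_i$ all colors that occur on $A_i$.

Conversely, take a coloring as in (ii), and let $C_i$ be the set of colors of $a_i$. There are disjoint sets $D_i$ of $\beta_i$ colors with $D_i\cap C_i=\emptyset$. In the first case this follows from Lemma \ref{Hall}. In the second case they can be chosen one after another. Permute the colors of $X_i$ so that $A_i$ uses $C_i$ and $B_i$ uses $D_i$. By (i), enough colors outside the sets $D_i$ remain for $U$.
\end{proof}

\begin{Proposition}\label{lift}
Let $\ww$ be a positive weighting of $H$, and put $\alpha_i=w_{a_i}$. Assume that $|U|\le t-2r+1$ and $t\ge\alpha_i+\sigma_i+3$ for all $i$. If $\{a_1,\dots,a_r\}$ is not a clique, assume also that $t\ge\alpha_i+\sigma_i+2r$ for all $i$. Suppose that

{\rm (a)} for every $i$, the weighting $\ww+(\sigma_i-1)\ee_{a_i}$ is $t$-colorable and $\ww+\sigma_i\ee_{a_i}$ is not,

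{\rm (b)} for every vertex $v\notin\{a_1,\dots,a_r\}$ of $H$, the weighting $\ww+\sigma_i\ee_{a_i}-\ee_v$ is $t$-colorable for some $i$.

\noindent Then $\G(H,U)$ has a $t$-critical weighting $\dd$ with $\dd(U)=t-2r+1$ that agrees with $\ww$ on the undistinguished vertices of $H$.
\end{Proposition}

\begin{proof}
Give $U$ positive weights with sum $t-2r+1$, and give $X_i$ the weighting of Lemma \ref{tight} for $\alpha_i$. In a $t$-coloring of $\dd$, some $B_i$ would have only one color. Then $A_i$ would have at least $\alpha_i+\sigma_i$ colors and every other $A_j$ at least $\alpha_j$ colors. This contradicts (a).

To color $\dd-\ee_v$ we use Lemma \ref{glue}, whose converse applies by the assumptions on $t$. If $v\in U$, take the load $(\alpha_j,2)$ on every branch. If $v\in X_i$, change the load of $X_i$ to at most $(\alpha_i+\sigma_i-1,1)$. In both cases (a) provides the coloring of $H$. If $v$ is an undistinguished vertex of $H$, choose $i$ as in (b) and change the load of $X_i$ to $(\alpha_i+\sigma_i,1)$.
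\end{proof}

\section{Two families of graphs}

In this section we construct a graph whose depth function jumps from 0 to 1 at a prescribed power $s$, and a graph whose depth function has a single peak at $s$.

Let $s\ge14$ and put
$$\sigma_1=\lfloor s/2\rfloor+1,\qquad\sigma_2=\lceil s/2\rceil+1,\qquad\sigma_3=\sigma_2+1.$$
Let $H$ be the prism formed by the triangles $\{a_1,a_2,a_3\}$ and $\{y_1,y_2,y_3\}$ and the edges $\{a_i,y_i\}$. Define $\G_s=\G(H,\{o\})$, with root $o$.

\begin{Proposition}\label{step}
For $t\ge\lceil s/2\rceil+6$ we have $\lambda_t(\G_s)\le6$ and
$$\depth R/J(\G_s)^t=\begin{cases}0&\text{if } t<s,\\ 1&\text{if } t\ge s.\end{cases}$$
\end{Proposition}

\begin{proof}
By Lemma \ref{Hall}, a weighting of $H$ is $t$-colorable if and only if the two triangles and the three edges $\{a_i,y_i\}$ have weight at most $t$.

Suppose that $\dd$ is a $t$-critical weighting of $\G_s$, and put $u_i=t-d_{y_i}$. Since $\dd-\ee_o$ is $t$-colorable, $\sum_id_{y_i}\le t$, that is, $\sum_iu_i\ge2t$. Let $h_i$ be the function of Lemma \ref{convex} for $X_i$, and let $b=t-d_o$. By Lemma \ref{glue}, $S(\uu)$ has no solution, while a coloring of $\dd-\ee_{y_i}$ gives a solution of $S(\uu+\ee_i)$. Lemma \ref{three} yields
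$$2t\le t+\sigma_1+\sigma_2-3=t+s-1.$$
So $\G_s$ has no $t$-critical weighting for $t\ge s$.

Now let $\sigma_3+4=\lceil s/2\rceil+6\le t<s$. Define $\ww$ by
$$(\alpha_1,\alpha_2,\alpha_3)=(t-\sigma_3-2,\,1,\,1),\qquad w_{y_i}=t+1-\alpha_i-\sigma_i.$$
Then $t\ge\alpha_i+\sigma_i+3$ for all $i$. The two triangles have weights $t-\sigma_3$ and $2t-s+1\le t$. Hence $\ww+\sigma_i\ee_{a_i}$ violates only the inequality for $\{a_i,y_i\}$, and it does so by one. Proposition \ref{lift} gives a $t$-critical weighting with $d_o=t-5$, and Lemma \ref{01}(i) applies.

Finally, let $t\ge s$, so that $t\ge\sigma_3+5$. Use the same formulas on $H-y_3$, except that $\alpha_3=2$. Now $\{a_1,a_2,a_3\}$ has weight $t-\sigma_2$, and $w_{y_1}+w_{y_2}=t+4-\sigma_1\le t$. The weighting $\ww+\sigma_i\ee_{a_i}$ violates exactly one inequality, by one. It is the inequality for $\{a_i,y_i\}$ if $i\le2$, and for $\{a_1,a_2,a_3\}$ if $i=3$. Proposition \ref{lift} gives a $t$-critical weighting of $\G_s-y_3$ with $d_o=t-5$, and Lemma \ref{01}(ii) applies.
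\end{proof}

For the second family we add a constraint that is redundant for $t\le s$ but creates a new socle for $t>s$. Let $\rho\ge12$ and $s\ge6\rho$. Choose $\omega\in\{\rho,\rho+1\}$ with $s+\omega$ even, and put
$$\sigma_1=\sigma_2=\sigma_3=\sigma:=(s+\omega+2)/2,\qquad\sigma_4=\sigma_5=\sigma_6=1.$$
Let the vertices of $H$ be $a_1,\dots,a_6$, a root $o$, and the elements of disjoint sets $Y_1,Y_2,Y_3,W,Z$ with
$$|Y_i|=\rho,\qquad|W|=\omega,\qquad|Z|=s-\omega.$$
Put $Y=Y_1\cup Y_2\cup Y_3$, and let $H$ be the union of the cliques
\begin{equation}\label{cliques}
\begin{gathered}
\{a_1,a_2,a_3\},\qquad Y_i\cup\{a_i\}\ \ (i=1,2,3),\qquad Y\cup W,\\
Y\cup\{a_4\},\qquad Z\cup\{a_4\},\qquad Z\cup\{a_5\},\qquad W\cup\{a_6,o\}.
\end{gathered}
\end{equation}
Define $\D_{s,\rho}=\G(H,U)$, where $|U|=s-\rho$.

\begin{Proposition}\label{peak}
For $t\ge s-\rho+11$ we have $\lambda_t(\D_{s,\rho})\le\rho+3$ and
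$$\depth R/J(\D_{s,\rho})^t=\begin{cases}0&\text{if } t\ne s,\\ 1&\text{if } t=s.\end{cases}$$
\end{Proposition}

\begin{proof}
A weighting of $H$ is $t$-colorable if and only if all cliques in \eqref{cliques} have weight at most $t$. Indeed, first color $a_1,a_2,a_3$, and then $Y$ by Lemma \ref{Hall}. After that, color $W$, $a_4$, $Z$, $a_5$ and $\{a_6,o\}$ in this order. At each of these five steps, the new vertices and their colored neighbors form one of the cliques in \eqref{cliques}.

In the weightings below, $\alpha_1,\alpha_2,\alpha_3$ differ by at most one and have sum $t-\sigma$ or $t-\sigma+1$. Since $t-\sigma\ge(3\rho+19)/2$, any two of them have sum at least $\rho+5$. Hence
\begin{equation}\label{room}
t-\alpha_i-\sigma\ge\rho\ge12\qquad(i=1,2,3).
\end{equation}
Moreover, $\alpha_4,\alpha_5,\alpha_6$ will be at most $\rho+2$, and we have $t\ge5\rho$ and $|U|\le t-11$. So the numerical assumptions of Proposition \ref{lift} will hold. We specify only the total weights of $Y_i,W,Z$. Each total is at least the size of the set, so it can be distributed with positive entries.
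\smallskip

{\em Case 1}: $t<s$. Define $\ww$ by
\begin{gather*}
\alpha_1+\alpha_2+\alpha_3=t-\sigma,\qquad\alpha_4=\alpha_5=\alpha_6=1,\qquad \ww(Y_i)=t+1-\alpha_i-\sigma,\\
\ww(W)=\omega,\qquad\ww(Z)=t-1,\qquad w_o=t-\omega-1.
\end{gather*}
Then $\ww(Y\cup W)=2t-s+1\le t$. For each $i$, the weighting $\ww+\sigma_i\ee_{a_i}$ violates exactly one inequality, by one. The violated clique is $Y_i\cup\{a_i\}$ for $i\le3$, $Z\cup\{a_i\}$ for $i=4,5$, and $W\cup\{a_6,o\}$ for $i=6$. These cliques cover all vertices of $H$. So Proposition \ref{lift} and Lemma \ref{01}(i) give depth 0 and $\lambda_t\le\omega+2$.
\smallskip

{\em Case 2}: $t>s$. Define $\ww$ by
\begin{gather*}
\alpha_1+\alpha_2+\alpha_3=t-\sigma+1,\qquad(\alpha_4,\alpha_5,\alpha_6)=(\omega,\,\omega+1,\,1),\\
\ww(Y)=t-\omega,\qquad\ww(W)=\omega,\qquad\ww(Z)=w_o=t-\omega-1,
\end{gather*}
where $\rho\le\ww(Y_i)\le t+1-\alpha_i-\sigma$. These three intervals are nonempty by \eqref{room}. The total $t-\omega$ can be attained because it lies between the sums $3\rho$ and $2t-s-\omega$ of their endpoints. Note that $\ww(Z)\ge|Z|$ because $t>s$.

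For $i\le3$, adding $\sigma-1$ to the weight of $a_i$ violates no inequality, while adding $\sigma$ violates the one for $\{a_1,a_2,a_3\}$. Adding 1 to the weight of $a_4$, $a_5$ or $a_6$ violates exactly one inequality, by one. The violated cliques are $Y\cup\{a_4\}$, $Z\cup\{a_5\}$ and $W\cup\{a_6,o\}$, respectively. They cover all undistinguished vertices. We conclude as in Case 1.
\smallskip

{\em Case 3}: $t=s$. Suppose that $\dd$ is an $s$-critical weighting of $\D_{s,\rho}$. Since $\dd-\ee_o$ is $s$-colorable,
\begin{equation}\label{pool}
\dd(Y)+\omega\le\dd(Y\cup W)\le s.
\end{equation}
For $i=1,2,3$ choose $y_i\in Y_i$ and an $s$-coloring of $\dd-\ee_{y_i}$. In each of these colorings, $A_4$ has at most $s-|Z|=\omega$ colors. By \eqref{pool}, the inequality for $Y\cup\{a_4\}$ then holds even with the weights $\dd$ on $Y$. The other cliques containing $a_4$, $a_5$ or $a_6$ do not meet $Y$, so their inequalities also hold with the weights $\dd$.

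Among the three colorings, take one with the least total number $\beta$ of colors on $B_4,B_5,B_6$, and fix its restrictions to $X_4,X_5,X_6$. Consider the system of Lemma \ref{three} for the functions $h_1,h_2,h_3$ of $X_1,X_2,X_3$, with
$$b=s-\dd(U)-\beta,\qquad u_i=s-\dd(Y_i).$$
The three colorings give solutions of the systems $S(\uu+\ee_i)$.

A solution of $S(\uu)$, together with the fixed colorings, would satisfy conditions (i) and (ii) of Lemma \ref{glue} for $\dd$. Its loads would satisfy $\sum_j\beta_j\le s-|U|=\rho$. They would also satisfy $\alpha_i\le s-\rho$, because every $a_i$ is adjacent to all vertices of a clique of at least $\rho$ vertices of positive weight. So $\dd$ would be $s$-colorable. Hence $S(\uu)$ has no solution, and Lemma \ref{three} gives
$$3s-\dd(Y)=u_1+u_2+u_3\le s+2\sigma-3=2s+\omega-1.$$
This contradicts \eqref{pool}. Thus $\D_{s,\rho}$ has no $s$-critical weighting.

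On the other hand, delete a vertex $v\in W$ and use the weighting of Case 1 with $t=s$, changed so that $\ww(W\setminus\{v\})=\omega-1$ and $w_o=s-\omega$. Then $Y\cup W\setminus\{v\}$ has weight $s$, and the argument of Case 1 gives an $s$-critical weighting of $\D_{s,\rho}-v$. By Lemma \ref{01}(ii), the depth is 1 and $\lambda_s\le\omega+1$.
\end{proof}

\section{Depth and associated primes of powers of cover ideals}

We can now combine the two families to prove the main result.

\begin{Theorem}\label{main}
Let $f:\NN\to\NN$ be a convergent function. For every sufficiently large $c$ there is a connected graph $\G$ with $\chi(\G)=c$ such that, over every field,
$$\depth R/J(\G)^{c+i}=f(i)\quad\text{for all } i\ge 0.$$
\end{Theorem}

\begin{proof}
Choose $K\ge1$ with $f(i)=f(K)$ for all $i\ge K$. Put
$$\rho=K+12,\qquad m=1+f(0)+\cdots+f(K),$$
and let $c\ge(m+5)(\rho+3)$.

We need one more graph in order to fix the chromatic number. Let $\G_0$ be obtained from a 5-cycle through the root $o$ by joining its other four vertices to a clique of $c-2$ new vertices. Then $\G_0$ contains a clique of size $c$. For $t\ge c$, give $o$ the weight $t-1$, the other four vertices of the cycle the weight 1, and the new clique positive weights with sum $t-2$. Only two colors are left for the four vertices, which form a path. So the two neighbors of $o$ get different colors, and $o$ cannot be colored. If the weight of $o$ is lowered, this obstruction disappears. If any other weight is lowered, the neighbors of $o$ need only one color. Hence the weighting is $t$-critical. By Lemma \ref{01}, $\G_0$ has depth 0 and $\lambda_t(\G_0)\le2$ for all $t\ge c$.

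Let $\G$ be the amalgam of the following $m$ graphs: the graph $\G_0$, then $f(i)$ copies of $\D_{c+i,\rho}$ for each $i=0,\dots,K-1$, and $f(K)$ copies of $\G_{c+K}$. By the choice of $\rho$ and $c$, Propositions \ref{step} and \ref{peak} apply to these copies for all $t\ge c-1$. For $t\ge c$, the numbers $\lambda_t$ of the $m$ graphs have sum at most $m(\rho+3)<t$. Therefore, Proposition \ref{sum} gives $\depth R/J(\G)^{c+i}=f(i)$ for all $i\ge0$.

It remains to check the properties of $\G$. The proofs of Propositions \ref{step} and \ref{peak} give each copy a $(c-1)$-critical weighting with $c-d_o\le\rho+3$. Lowering the weight of $o$ shows that the copy without $o$ has an ordinary $c$-coloring with at most $\rho+3$ colors on the neighbors of $o$. The same holds for $\G_0$. Since $m(\rho+3)<c$, we can make these $m$ sets of colors disjoint and keep a color for $o$. So $\chi(\G)=c$. All $m$ graphs are connected, and hence so is $\G$.
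\end{proof}

Since $\mm\in\Ass(J^t)$ if and only if $\depth R/J^t=0$, we obtain the following counterpart to the persistence theorem for edge ideals.

\begin{Corollary}\label{ass}
Let $T$ be a finite or cofinite subset of $\NN$. For every sufficiently large $c$ there is a connected graph $\G$ with $\chi(\G)=c$ such that, for $i\ge0$, we have $\mm\in\Ass(J(\G)^{c+i})$ if and only if $i\in T$.
\end{Corollary}

In Theorem \ref{main} the starting point depends on $f$. If we prescribe only the differences of the depth function, it does not.

\begin{Theorem}\label{constant}
For every convergent function $f:\NN\to\NN$ there are a graph $\G$ and an integer $e$ such that $\depth R/J(\G)^t=f(t)+e$ for all $t\ge13$.
\end{Theorem}

\begin{proof}
Call $\depth R/J^s-\depth R/J^{s-1}$ the jump of a graph at $s$. The cover ideal of a disjoint union is a product of ideals in disjoint sets of variables. So projective dimensions of powers, and hence jumps, are additive on disjoint unions.

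For $s\ge14$ we have $s-1\ge\lceil s/2\rceil+6$. By Proposition \ref{step}, $\G_s$ has jump $1$ at $s$ and no later jumps. The cover ideal of the complete graph $K_{s+1}$ is a squarefree Veronese ideal with depth function $\max\{0,s-t\}$ \cite{HH}. So $K_{s+1}$ has jump $-1$ at $s$ and no later jumps.

Let $f$ be constant from $N\ge14$ on. Start with a single edge, which has no jumps. For $s=N,N-1,\dots,14$ in turn, add disjoint copies of $\G_s$ or $K_{s+1}$ until the jump at $s$ equals $f(s)-f(s-1)$. No step changes the jumps that were fixed before it.
\end{proof}

A graph is {\em critically $s$-chromatic} if its chromatic number is $s$ and the deletion of any vertex lowers it. For a positive weighting $\dd$, the {\em expansion} of a graph by $\dd$ replaces each vertex $v$ by a clique of size $d_v$ and joins the cliques of adjacent vertices. It is critically $s$-chromatic if and only if $\dd$ is $(s-1)$-critical. The conjecture of \cite{FHV1} states that every critically $s$-chromatic graph has a critically $(s+1)$-chromatic expansion with all $d_v\le2$.

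\begin{Theorem}\label{critical}
For every $s\ge14$ there is a critically $s$-chromatic graph $\G$ such that $\mm\in\Ass(J(\G)^t)$ if and only if $t=s-1$. No expansion of $\G$ other than $\G$ itself is critically chromatic.
\end{Theorem}

\begin{proof}
By Proposition \ref{step}, $\G_s$ has an $(s-1)$-critical weighting. Let $\G$ be the corresponding expansion. Then $\G$ is critically $s$-chromatic, so $\one$ is an $(s-1)$-critical weighting of $\G$.

Let $\dd$ be any $t$-critical weighting of $\G$. Adding the weights within each clique of the expansion gives a $t$-critical weighting of $\G_s$. Hence $t\le s-1$. Since $\chi(\G)\le t+1$, we get $t=s-1$. As $\one\le\dd$ and $\one$ is not $(s-1)$-colorable, it follows that $\dd=\one$. Together with Lemma \ref{socle}, this proves both statements.
\end{proof}

\begin{Remark}
Our constructions do not decide the conjecture of \cite{FHV1} for $5\le s\le13$. We also do not know whether one can take $e=0$ in Theorem \ref{constant} after replacing 13 by a larger absolute constant. By Lemma \ref{socle}, this would require graphs of bounded chromatic number whenever $f$ vanishes at that constant.
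\end{Remark}

\section{Indices of stability}

Herzog and Qureshi \cite{HQ} suggested that $\astab$ and $\dstab$ are less than the number of variables, and Hoa \cite[Question 4]{Ho} asked for a linear bound on $\astab$ for squarefree monomial ideals. For general upper bounds we refer to \cite{Tr}. We show that no polynomial bound holds for cover ideals. The point is that a chain of $L$ branches of order 6 acts like a single branch of order $6^L$.

\begin{Theorem}\label{stab}
For every $L\ge2$ there is a graph with at most $57L+1$ vertices whose cover ideal $J$ satisfies $\astab(J)>6^L$ and $\dstab(J)>6^L$.
\end{Theorem}

\begin{proof}
For $i=1,2,3$ and $l=1,\dots,L$ take a branch $X_{i,l}$ of order 6 with ports $A_{i,l},B_{i,l}$. Add a vertex $o$, vertices $z_{i,l}$ for $l\ge2$, and a triangle $Y=\{y_1,y_2,y_3\}$. Join $y_i$ to $A_{i,L}$. Join the sets in each of the families
$$(B_{1,1},B_{2,1},B_{3,1},\{o\}),\qquad(A_{i,l-1},B_{i,l},\{z_{i,l}\}),\qquad(A_{1,L},A_{2,L},A_{3,L}).$$
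The resulting graph $\G$ has $57L+1$ vertices.

We claim that a weighting $\dd$ with $\dd(Y)\le t$ is $t$-colorable if and only if the branches have $t$-colorings whose loads satisfy
\begin{equation}\label{chain}
\begin{gathered}
d_o+\sum_i\beta_{i,1}\le t,\qquad\alpha_{i,l-1}+\beta_{i,l}+d_{z_{i,l}}\le t,\\
\sum_i\alpha_{i,L}\le t,\qquad\alpha_{i,L}+d_{y_i}\le t.
\end{gathered}
\end{equation}
These conditions are clearly necessary. For the converse, form a bipartite multigraph with the branches on one side and the families on the other. A port that uses $\ell$ colors contributes $\ell$ parallel edges between its branch and its family. All degrees are at most $t$, so K\"onig's theorem gives a proper edge coloring with $t$ colors. Permute the colors in each branch so that its ports use the colors of their edges. Then $o$ and the $z_{i,l}$ can be colored by \eqref{chain}, and $Y$ by Lemma \ref{Hall}. This proves the claim.

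Suppose now that
\begin{equation}\label{near}
\dd(Y)\le t,\quad\dd\text{ is not $t$-colorable},\quad\text{all }\dd-\ee_{y_i}\text{ are $t$-colorable}.
\end{equation}
Let $h_{i,l}$ be the function of Lemma \ref{convex} for $X_{i,l}$. Define
$$g_{i,1}=h_{i,1},\qquad g_{i,l}(\beta)=h_{i,l}\big(t-d_{z_{i,l}}-g_{i,l-1}(\beta)\big).$$
Thus $g_{i,l}(\beta)$ is the least value of $\alpha_{i,l}$ that the first $l$ branches of the $i$-th chain allow when $\beta_{i,1}\le\beta$. A non-increasing convex function of a concave function is convex, so $g_{i,l}$ is $6^l$-convex by induction. By the claim, Lemma \ref{three} applies to the functions $g_{i,L}$ with $b=t-d_o$ and $u_i=t-d_{y_i}$. Since $\sum_iu_i\ge2t$, condition \eqref{near} implies $t\le2\cdot6^L-3$.

Next we show that \eqref{near} can be satisfied for $t=10M_L$, where $M_l=6^{l-1}$. Give all vertices of $X_{i,l}$ the weight $M_l$, except that the vertex $q_0$ of its first crown gets $t-9M_l\ge M_l$. Its two cliques then have total weight $t-M_l$. By Lemma \ref{crown}, its minimal loads are
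$$(M_l+6r_{i,l},\ 2M_l-r_{i,l}),\qquad 0\le r_{i,l}\le M_l.$$
Put $d_o=t-5$, $d_{z_{i,l}}=t-M_{l-1}-2M_l$ and $d_{y_i}=3M_L+1$. Then $\dd(Y)\le t$, and \eqref{chain} becomes
$$\sum_ir_{i,1}\ge1,\qquad r_{i,l}\ge6r_{i,l-1},\qquad6\sum_ir_{i,L}\le7M_L,\qquad r_{i,L}<M_L.$$
The first two conditions force $r_{i,L}=M_L$ for some $i$, so there is no solution. For $\dd-\ee_{y_i}$ the value $r_{i,L}=M_L$ is allowed. We then get a solution by taking $r_{i,l}=M_l$ and $r_{j,l}=0$ for $j\ne i$. Thus \eqref{near} holds.

Let $\dd'\le\dd$ be a minimal weighting that is not $t$-colorable, and let $\G'$ be the subgraph induced on its support. Then $\dd'$ is a $t$-critical weighting of $\G'$. By \eqref{near}, $\G'$ contains $Y$ and at least one other vertex. Consequently, any $t'$-critical weighting of $\G'$, extended by zero, satisfies \eqref{near} for $t'$, which forces $t'\le2\cdot6^L-3$. For $J=J(\G')$, the maximal ideal is therefore associated to $J^t$ with $t=10\cdot6^{L-1}>6^L$, but not to the large powers of $J$. Both inequalities follow.
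\end{proof}

\begin{thebibliography}{99}

\bibitem{Br} M. Brodmann, {\it Asymptotic stability of $\Ass(M/I^nM)$}, Proc. Amer. Math. Soc. {\bf 74} (1979), 16--18.
\bibitem{Br2} M. Brodmann, {\it The asymptotic nature of the analytic spread}, Math. Proc. Cambridge Philos. Soc. {\bf 86} (1979), 35--39.
\bibitem{CMS} J. Chen, S. Morey and A. Sung, {\it The stable set of associated primes of the ideal of a graph}, Rocky Mountain J. Math. {\bf 32} (2002), 71--89.
\bibitem{FHV1} C.A. Francisco, H.T. Ha and A. Van Tuyl, {\it A conjecture on critical graphs and connections to the persistence of associated primes}, Discrete Math. {\bf 310} (2010), 2176--2182.
\bibitem{FHV2} C.A. Francisco, H.T. Ha and A. Van Tuyl, {\it Colorings of hypergraphs, perfect graphs, and associated primes of powers of monomial ideals}, J. Algebra {\bf 331} (2011), 224--242.
\bibitem{HNTT} H.T. Ha, H.D. Nguyen, N.V. Trung and T.N. Trung, {\it Depth functions of powers of homogeneous ideals}, Proc. Amer. Math. Soc. {\bf 149} (2021), 1837--1844.
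\bibitem{HS} H.T. Ha and M. Sun, {\it Squarefree monomial ideals that fail the persistence property and non-increasing depth}, Acta Math. Vietnam. {\bf 40} (2015), 125--137.
\bibitem{HH} J. Herzog and T. Hibi, {\it The depth of powers of an ideal}, J. Algebra {\bf 291} (2005), 534--550.
\bibitem{HQ} J. Herzog and A.A. Qureshi, {\it Persistence and stability properties of powers of ideals}, J. Pure Appl. Algebra {\bf 219} (2015), 530--542.
\bibitem{Ho} L.T. Hoa, {\it Powers of monomial ideals and combinatorics}, arXiv:1809.07464.
\bibitem{HKTT} L.T. Hoa, K. Kimura, N. Terai and T.N. Trung, {\it Stability of depths of symbolic powers of Stanley--Reisner ideals}, J. Algebra {\bf 473} (2017), 307--323.
\bibitem{KSS} T. Kaiser, M. Stehlik and R. Skrekovski, {\it Replication in critical graphs and the persistence of monomial ideals}, J. Combin. Theory Ser. A {\bf 123} (2014), 239--251.
\bibitem{LT} H.M. Lam and N.V. Trung, {\it Associated primes of powers of edge ideals and ear decompositions of graphs}, Trans. Amer. Math. Soc. {\bf 372} (2019), 3211--3236.
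\bibitem{LM} M. Lason and M. Michalek, {\it Non-normal very ample polytopes -- constructions and examples}, Exp. Math. {\bf 26} (2017), 130--137.
\bibitem{MMV} J. Martinez-Bernal, S. Morey and R.H. Villarreal, {\it Associated primes of powers of edge ideals}, Collect. Math. {\bf 63} (2012), 361--374.
\bibitem{Tr} T.N. Trung, {\it Polynomial bounds for the stability of associated primes of monomial ideals}, arXiv:2610.25422.
\bibitem{WL} Z. Wang and D. Lu, {\it Depth formulas and monotonicity for powers of edge and complementary edge ideals}, arXiv:2612.10682.
\bibitem{We} D.B. West, Introduction to Graph Theory, 2nd ed., Prentice-Hall, 2001.

\end{thebibliography}
\end{document}
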